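\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\dq}{\overline{\partial}}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\im}{Im}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}

\title[$L^2$-theory for $\dq$ at non-isolated singularities]
{$L^2$-theory for the $\dq$-operator on complex spaces with non-isolated singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
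\subjclass[2020]{32J25, 32C35, 32W05}
\keywords{Cauchy-Riemann equations, $L^2$-cohomology, non-isolated singularities.}

\begin{document}

\begin{abstract}
Let $X$ be a Hermitian complex space of pure dimension $n$ with arbitrary singularities. We compute the sheaf $\KK_X^s$ of holomorphic $n$-forms with Dirichlet boundary condition on a resolution of singularities, and deduce that it is coherent. If $\dim\Sing X\leq1$, we show that the associated $L^2$-Dolbeault complex resolves $\KK_X^s$, up to a finite-dimensional obstruction in degree one at the singular points of $\Sing X$. This obstruction does occur. For compact $X$ with $\dim\Sing X\leq 1$, in particular for all compact normal threefolds, it follows that the $L^2$-$\dq$-cohomology of $(0,q)$-forms is finite-dimensional in every degree. For compact surfaces we determine it completely.
\end{abstract}

\maketitle

\section{Introduction}

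The $L^2$-methods of H\"ormander \cite{Ho} and Andreotti--Vesentini \cite{AV} are basic tools on complex manifolds. Their extension to singular spaces has been guided by the questions of Cheeger, Goresky and MacPherson on the $L^2$-cohomology of projective varieties \cite{CGM}.

Let $X$ be a Hermitian complex space of pure dimension $n$. Thus $X$ is reduced, and its regular part $X^*$ carries a metric which is locally induced by a smooth metric on an ambient $\C^N$. We write $\Sigma=\Sing X$ and $d=\dim\Sigma$. As $X^*$ is incomplete, the closure $\dq_{min}$ of $\dq$ on test forms may differ from the distributional operator $\dq_{max}$. Half of the resulting theory for $(n,q)$- and $(0,q)$-forms is well understood. If $X$ is compact and $\pi:M\to X$ is a resolution of singularities, then
\begin{equation}\label{eq:known}
H^{n,q}_{max}(X^*)\cong H^q(M,\KK_M),\qquad H^{0,q}_{min}(X^*)\cong H^q(M,\OO_M).
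\end{equation}
This is due to Pardon--Stern \cite{PS1} for projective varieties and to Ruppenthal \cite[Theorems 1.5, 1.6]{R1} in general. See \cite{W} for a recent version with coefficients.

We are concerned with the other half, the groups $H^{n,q}_{min}$ and $H^{0,q}_{max}$. Let $\FF^{n,q}\subset\CC^{n,q}$ be the sheaves of $(n,q)$-forms in the domains of the local versions $\dq_s$ and $\dq_w$ of $\dq_{min}$ and $\dq_{max}$. The kernel of $\dq_w$ on $\CC^{n,0}$ is the Grauert--Riemenschneider sheaf $\KK_X=\pi_*\KK_M$. The kernel of $\dq_s$ on $\FF^{n,0}$ is the sheaf $\KK_X^s$ introduced in \cite{R1}.

\begin{thm}[Ruppenthal {\cite[Theorems 1.9--1.12]{R1}}]\label{thm:old}
Let $X$ have only isolated singularities, $n\geq2$. Then $(\FF^{n,*},\dq_s)$ is a fine resolution of $\KK_X^s$, and $\KK_X^s=\pi_*(\KK_M\otimes\OO(-D'))$ for some resolution $\pi$ and some divisor $D'\geq Z-|Z|$, where $Z$ is the unreduced exceptional divisor. For compact $X$, the group $H^{n,q}_{min}(X^*)$ is isomorphic to $H^q(X,\KK_X^s)$ and dual to $H^{0,n-q}_{max}(X^*)$.
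\end{thm}

The divisor $D'$ is identified in \cite{R1} when no three components of $Z$ meet. Isolated singularities are also treated in \cite{PS2,GL,FOV,OV2,R3}. Much less is known beyond that case. {\O}vrelid--Vassiliadou \cite{OV1} proved that $H^{p,1}_{max}$ is finite-dimensional for projective varieties. Local solvability of the $\dq_s$-equation for $(n,q)$-forms is stated as an open problem in \cite{R2,R3}, and according to \cite{R5}, even the coherence of $\KK_X^s$ has been known only for isolated singularities.

In this paper we extend Theorem \ref{thm:old} to non-isolated singularities. We use resolutions of the following kind. They exist over every relatively compact open subset of $X$ (Appendix A).

\begin{defn}\label{defn:adapted}
Let $\pi:M\to X$ be a resolution, biholomorphic over $X^*$, such that $E=\pi^{-1}(\Sigma)=\bigcup E_i$ is a divisor with simple normal crossings. We call $\pi$ \emph{adapted} if there are analytic sets $\emptyset=\Sigma_{-1}\subset\Sigma_0\subset\dots\subset\Sigma_d=\Sigma$ such that for each $k$:
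\begin{itemize}
\item[(a)] $S_k=\Sigma_k\setminus\Sigma_{k-1}$ is empty or a manifold of pure dimension $k$;
\item[(b)] the ideal of $\Sigma_k$ generates an invertible ideal $\OO(-Z_k)$ on $M$;
\item[(c)] over $S_k$, every intersection of components of $Z_k$ is mapped submersively to $S_k$.
\end{itemize}
\end{defn}

The \emph{level} of $E_i$ is the least $k$ with $\pi(E_i)\subset\Sigma_k$. It equals $\dim\pi(E_i)$. Let $m_i$ be the multiplicity of $E_i$ in $Z_k$ for this $k$. Let $T$ be the union of the intersections of three distinct components of equal level, and $\mathcal{J}_T$ its reduced ideal. We put
\[
D:=\sum_i(m_i-1)E_i,\qquad \Ss:=\KK_M\otimes\OO(-D)\otimes\mathcal{J}_T .
\]
Our first main result needs no assumption on the singularities.

\begin{thm}\label{thm:Ks}
If $X$ is a Hermitian complex space of pure dimension and $\pi:M\to X$ is an adapted resolution, then
\[
\KK_X^s=\pi_*\Ss .
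\]
In particular, $\KK_X^s$ is coherent on every Hermitian complex space of pure dimension.
\end{thm}

For isolated singularities we have $D=Z-|Z|$, but the factor $\mathcal{J}_T$ is new even there. The formula without this factor is asserted in the preprint \cite[Theorem 1.1]{R4}, and the corresponding isomorphism $H^{0,n}_{max}(X^*)\cong H^n(M,\OO(Z-|Z|))$ in \cite[Corollary 1.6]{OV2}. Both hold if $T=\emptyset$. We show in Section \ref{ssec:ex1} that both fail for a quintic threefold.\footnote{Differentiation of the cut-off function in \cite[Section 4]{R4} yields one factor $1/\log|z_l|$ in each term, rather than the product of all these factors which appears in formula (27) there.}

Next we consider the cohomology sheaves $\HH^q$ of $(\FF^{n,*},\dq_s)$.

\begin{thm}\label{thm:local}
Let $X$ be a Hermitian complex space of pure dimension $n$.
\begin{itemize}
\item[(i)] $\FF^{n,q}=\CC^{n,q}$ for $q>d$. Hence $\HH^q=0$ for $q\geq d+2$.
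\item[(ii)] If $d\leq1$, then $\HH^q=0$ for all $q\geq2$, and $\HH^1$ has finite-dimensional stalks and is supported in the discrete set $\Sing\Sigma$.
\item[(iii)] There is a normal hypersurface in $\C^4$ with $d=1$ and $\HH^1\neq0$.
\end{itemize}
\end{thm}

So the problem of local solvability has a positive answer when $\Sigma$ is a smooth curve, with no equisingularity assumption, and a negative answer in general. The global consequences form our second main result.

\begin{thm}\label{thm:global}
Let $X$ be a compact Hermitian complex space of pure dimension $n$, and $\pi:M\to X$ an adapted resolution.
\begin{itemize}
\item[(i)] For arbitrary singularities,
\[
H^{0,n}_{max}(X^*)\cong H^0(M,\Ss)^*,\qquad H^{0,q}_{max}(X^*)\cong H^q(M,\OO_M)\quad(q\leq n-d-2).
\]
\item[(ii)] Let $d\leq1$. Then, for all $q$, the operator $\dq_{max}$ has closed range on $(0,q)$-forms, and $H^{0,n-q}_{max}(X^*)$ is finite-dimensional and dual to $H^{n,q}_{min}(X^*)$. The natural map
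\[
H^q(X,\pi_*\Ss)\longrightarrow H^{n,q}_{min}(X^*)
\]
is an isomorphism for $q\neq1,2$, and for all $q$ if $\Sigma$ is smooth. In general there is an exact sequence
\begin{multline*}
0\to H^1(X,\pi_*\Ss)\to H^{n,1}_{min}(X^*)\to\Gamma(X,\HH^1)\\
\to H^2(X,\pi_*\Ss)\to H^{n,2}_{min}(X^*)\to0 .
\end{multline*}
\end{itemize}
\end{thm}

Part (ii) applies to all normal threefolds and to all surfaces. For surfaces we can eliminate $\HH^1$ from the answer. We choose $\pi$ such that the $2\times2$-minors of $d\pi$ generate an invertible ideal $\OO(-\widehat D)$.

\begin{thm}\label{thm:surface}
Let $X$ be any compact Hermitian complex space of pure dimension two, and $\pi$ such an adapted resolution. Then $D\leq\widehat D$, and
\begin{align*}
H^{0,0}_{max}(X^*)&\cong H^0(M,\OO(\widehat D)),\\
H^{0,1}_{max}(X^*)&\cong\im\big(H^1(M,\OO(D))\to H^1(M,\OO(\widehat D))\big),\\
H^{0,2}_{max}(X^*)&\cong H^2(M,\OO(D)).
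\end{align*}
\end{thm}

For surfaces with isolated singularities, these groups were computed in \cite{PS1}, with the proof completed in \cite{OV2,R1}.

Two questions remain open. For $d\geq2$ we do not treat $H^{0,q}_{max}$ in the range $n-d-1\leq q\leq n-1$. For $d=1$ and $n\geq3$ we have no formula for the dimension of the stalks of $\HH^1$.

Let us comment on the proofs. The inclusion $\pi_*\Ss\subset\KK_X^s$ is a stratified version of the logarithmic cut-off argument of \cite{PS1} and \cite[Section 6]{R1}. The converse, and with it the set $T$, comes from Hardy's inequality on an octant in $\R^3$. For Theorem \ref{thm:local} we solve $\dq$ on a nested sequence of pseudoconvex tubes, with weights in the spirit of Donnelly--Fefferman \cite{DF}, and glue the solutions. The tubes separate the branches of $\Sigma$ step by step.

Section \ref{sec:prelim} collects the analytic tools. Theorem \ref{thm:Ks} is proved in Section \ref{sec:Ks}, parts (i) and (ii) of Theorem \ref{thm:local} in Section \ref{sec:local}, and the global results in Section \ref{sec:global}. Section \ref{sec:examples} contains the two examples.

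\section{Preliminaries}\label{sec:prelim}

\subsection{The operators $\dq_w$ and $\dq_s$}\label{ssec:operators}

We follow \cite[Sections 2.1, 6.1]{R1}. For $U\subset X$ open, $\CC^{n,q}(U)$ consists of the forms $f$ on $U\cap X^*$ such that $f$ and its distributional derivative $\dq f$ are square-integrable on $K\cap X^*$ for all compact $K\subset U$. It is a Fr\'echet space with the seminorms $\|f\|_K+\|\dq f\|_K$. The subspace $\FF^{n,q}(U)$ is the closure of the smooth forms which vanish near $\Sigma$. Both $\CC^{n,*}$ and $\FF^{n,*}$ are complexes of fine sheaves, and $\CC^{n,*}$ resolves $\KK_X$ (\cite{PS1}, \cite[Theorem 3.1]{R1}). We often omit the bidegree.

Fix a smooth function $\theta:\R\to[0,1]$ with $\theta(t)=0$ for $t\leq1$ and $\theta(t)=1$ for $t\geq2$. We use two simple facts.
\begin{itemize}
\item[(F1)] If $f_j\in\FF(U)$ is bounded in the graph norm and $f_j\to f$ in $L^2$, then $f\in\FF(U)$.
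\item[(F2)] Let $g$ be a tuple of holomorphic functions with nowhere dense zero set. If $f\in\CC(U)$ belongs to $\FF$ outside $\{g=0\}$ and $f/|g|\in L^2$, then $f\in\FF(U)$.
\end{itemize}
The first holds because closed subspaces are weakly closed. For the second, apply (F1) locally to $\theta(|g|/\epsilon)f$.

For compact $X$, the conjugate Hodge operator identifies the adjoint of $\dq_{min}$ on $(n,q)$-forms with $\pm\dq_{max}$ on $(0,n-q-1)$-forms, and likewise with $min$ and $max$ exchanged. So these operators have closed range simultaneously. If $\dq_{min}$ has closed range on $(n,q-1)$- and on $(n,q)$-forms, then $H^{0,n-q}_{max}(X^*)$ is dual to $H^{n,q}_{min}(X^*)$ \cite[Section 2.4]{R1}.

\subsection{$L^2$-estimates on tubes}

In local arguments we embed $X$ in $\C^N$ and use the Euclidean metric, which does not change the sheaves above. Let $\Omega\subset\C^N$ be a bounded Stein open set such that $X$ is analytic near $\overline\Omega$, and $\Sigma$ is given there by a tuple $g$ of holomorphic functions. Forms and integrals on $\Omega$ are understood on $\Omega\cap X^*$.

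\begin{thm}[H\"ormander--Demailly]\label{thm:HD}
Let $\varphi$ be plurisubharmonic on $\Omega$ and smooth near $\Omega\cap X^*$. Assume that at each point of $\Omega\cap X^*$ its Levi form is $\geq\lambda$ on a subspace of $\C^N$ of codimension $k$, where $\lambda>0$ is continuous. Then for every $\dq$-closed $(n,q)$-form $f$ with $q>k$ there is a solution of $\dq u=f$ with
\[
\int_\Omega|u|^2e^{-\varphi}\lesssim\int_\Omega\lambda^{-1}|f|^2e^{-\varphi},
\]
provided the right-hand side is finite. The constant is absolute.
\end{thm}

This is a case of \cite[Th\'eor\`eme 4.1]{De}. Indeed, the sum of the $q$ smallest eigenvalues of the Levi form on $X^*$ is at least $\lambda$. A complete K\"ahler metric on $\Omega\cap X^*$ is obtained by adding $-i\partial\dq\log(-\log|g|^2)$, with $g$ scaled to be small, to a complete K\"ahler metric of $\Omega$. We always take the solution of minimal norm, which is linear in $f$.

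\begin{lem}\label{lem:tube}
Write $z=(w,y)\in\C^k\times\C^{N-k}$. Let $\delta>0$ and $\varrho<1$ be functions on $\Omega$ which are locally of the form
\[
\delta=|b(w)|,\qquad\varrho=|y-\psi(w)|/\delta
\]
with $b,\psi$ holomorphic. Let $f$ be a $\dq$-closed $L^2$-form of degree $(n,q)$ on $\Omega$, $q>k$.
\begin{itemize}
\item[(i)] There is a solution of $\dq u=f$ with $\|u/\delta\|\lesssim\|f\|$.
\item[(ii)] If $X\cap\{\varrho=0\}\subset\Sigma$ and $0<a<1$, there is a solution with
\[
\big\|a\varrho^{a-1}\delta^{-1}u\big\|^2\lesssim\int_\Omega\varrho^a|f|^2 .
\]
\end{itemize}
The constants are absolute.
\end{lem}

\begin{proof}
Locally $\varrho$ is the norm of a holomorphic map, and $\log\delta$ is pluriharmonic. On the subspace $\{dw=0\}$, the Levi form of $\varrho^2$ equals $\delta^{-2}$, and that of $\varrho^a$ is at least $\frac14a^2\varrho^{a-2}\delta^{-2}$. Apply Theorem \ref{thm:HD} with $\varphi=\varrho^2+2\log\delta$ for (i), and with $\varphi=\varrho^a+(2-2a)\log\varrho+2\log\delta$ for (ii).
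\end{proof}

We fix a smooth $\chi:\R\to[0,1]$ with $\chi(t)=1$ for $t\leq e^{-2}$ and $\chi(t)=0$ for $t\geq e^{-3/2}$. Note that
\begin{equation}\label{eq:chi}
|\nabla\chi(\varrho^a)|\lesssim a\varrho^{a-1}|\nabla\varrho|,\qquad
a\varrho^{a-1}\geq ae^{1/a-1}\geq1\ \text{ on }\{\varrho^a<1/e\}.
\end{equation}

\section{The canonical sheaf $\KK_X^s$ at arbitrary singularities}\label{sec:Ks}

Let $\pi:M\to X$ be adapted, and let $\gamma$ be the pull-back of the metric. Near a point of $S_k$ we use ambient coordinates $(w,y)\in\C^k\times\C^{N-k}$ with $\Sigma_k=\{y=0\}$. Recall that the $L^2$-norm of an $(n,0)$-form does not depend on the metric.

\subsection{A sufficient condition}

\begin{lem}\label{lem:suff}
Let $u\in\CC^{n,0}(U)$, and assume that $\pi^*u$ is locally a linear combination of sections of $\Ss$ with bounded coefficients. Then $u\in\FF^{n,0}(U)$.
\end{lem}

\begin{proof}
Clearly $u\in\FF$ outside $\Sigma_d$. By descending induction, assume that $u\in\FF$ outside $\Sigma_k$, and let $x\in S_k\cap U$. Near $x$, put $\mu_R=1-\theta(-R^{-1}\log|y|)$. Then $\mu_Ru\in\FF$, and $\mu_Ru\to u$ in $L^2$ as $R\to\infty$. By (F1) and the properness of $\pi$, it suffices to bound $\dq\mu_R\wedge u$ in $L^2$ near each $p\in\pi^{-1}(x)$.

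All components of $Z_k$ through $p$ have level $k$. Let them be $\{\zeta_i=0\}$, $1\leq i\leq r$, so that $|\pi^*y|\sim|\zeta^m|$ with $m=(m_1,\dots,m_r)$. The ideal of their triple intersections is generated by the products of all but at most two of $\zeta_1,\dots,\zeta_r$. Hence the coefficient of $\pi^*u$ is bounded by a multiple of
\[
|\zeta^m|\sum_{|I|\leq2}\ \prod_{i\in I}|\zeta_i|^{-1}.
\]
We have $|\dq\mu_R|\lesssim(R|y|)^{-1}$, and $|\zeta_i|\geq ce^{-2R}$ on the support of $\dq\mu_R$ for some $c>0$. So the integral of $|\dq\mu_R\wedge u|^2$ near $p$ is at most a multiple of
\[
R^{-2}\sum_{|I|\leq2}\Big(\int_{ce^{-2R}}^1\frac{dt}{t}\Big)^{|I|}\lesssim1 .\qedhere
\]
\end{proof}

\subsection{Boundary values}

Let $p\in M$ lie on exactly $r$ components of $E$, all of the same level $k$, with multiplicities $m=(m_1,\dots,m_r)$. Then $\pi(p)\in S_k$. Let $U$ be a neighborhood of $\pi(p)$. By Definition \ref{defn:adapted}(c) there are coordinates $(\zeta,\zeta')\in\C^r\times\C^{n-r}$ at $p$ such that $E=\{\zeta_1\cdots\zeta_r=0\}$ and $\pi^*w$ depends only on $\zeta'$. After rescaling, they are defined near the closed unit polydisc $\overline\Delta{}^n$, whose image $K$ lies in $U$. We write $\mathbf 1=(1,\dots,1)$.

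\begin{lem}\label{lem:nec}
Let $h\in\KK_X(U)$ and $\pi^*h=\sum_\nu h_\nu(\zeta')\zeta^\nu\,d\zeta\wedge d\zeta'$. Assume that either $r=1$ and $0\leq\nu\leq m_1-2$, or $r=3$ and $\nu=m-\mathbf1$. Then, with a constant independent of $h$ and $u$,
\[
\|h_\nu\|_{L^2(\Delta^{n-r})}\lesssim\|h-u\|_K+\|\dq u\|_K\qquad\text{for all }u\in\FF^{n,0}(U).
\]
\end{lem}

\begin{proof}
We may assume that $u$ is smooth and vanishes near $\Sigma$. Write $\pi^*u=b\,d\zeta\wedge d\zeta'$. The vector field $\xi_i=\zeta_i\,\partial/\partial\zeta_i$ annihilates $\pi^*w$. As $\pi^*y$ is divisible by $\zeta^m$, so is $\xi_i\pi^*y$. Thus $|\xi_i|_\gamma\lesssim|\zeta^m|$. From $|\overline\xi_ib|\leq|\dq b|_\gamma|\xi_i|_\gamma$ we obtain
\begin{equation}\label{eq:energy}
\sum_{i=1}^r\int_{\Delta^n}|\overline\xi_ib|^2\,|\zeta^m|^{-2}\,dV\lesssim\|\dq u\|_K^2,
\end{equation}
where $dV$ is the Euclidean volume in the chart.

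For $t\in[0,\infty)^r$, let $A_u(t,\zeta')$ be the mean of $\zeta^{-\nu}b$ over the torus $|\zeta_i|=e^{-t_i}$. It vanishes for large $|t|$. Angular derivatives have mean zero, so $\partial A_u/\partial t_i$ is the mean of $-2\zeta^{-\nu}\overline\xi_ib$. Therefore \eqref{eq:energy} gives
\begin{equation}\label{eq:energy2}
\int_{\Delta^{n-r}}\int_{[0,\infty)^r}|\nabla_tA_u|^2\,e^{2(m-\mathbf1-\nu)\cdot t}\,dt\,dV(\zeta')\lesssim\|\dq u\|_K^2 .
\end{equation}
If $r=1$, the weight is at least $e^{2t}$, and the Cauchy--Schwarz inequality yields $|A_u(t)|^2\leq\int_0^\infty|A_u'(s)|^2e^{2s}ds$. If $r=3$, the weight is $1$, and along each ray $t=\tau\omega$, $|\omega|=1$, we have
\[
|A_u(\tau\omega)|^2\leq\frac1\tau\int_\tau^\infty|\nabla_tA_u(s\omega)|^2s^2\,ds .
\]
We integrate this in spherical coordinates. In both cases \eqref{eq:energy2} shows that the norm of $A_u$ in $L^2([0,1]^r\times\Delta^{n-r})$ is $\lesssim\|\dq u\|_K$. The same norm of $A_{h-u}$ is $\lesssim\|h-u\|_K$. Finally, $A_u+A_{h-u}=A_h=h_\nu$.
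\end{proof}

\subsection{Proof of Theorem \ref{thm:Ks}}

Lemma \ref{lem:suff} gives $\pi_*\Ss\subset\KK_X^s$. Conversely, let $h$ be a section of $\KK_X^s$, and take $u=h$ in Lemma \ref{lem:nec}. The case $r=1$ shows that $\pi^*h$ is a section of $\KK_M\otimes\OO(-D)$. The case $r=3$ shows that this section vanishes at the points of $T$ which lie on exactly three components of $E$. These points are dense in $T$, so $\pi^*h$ is a section of $\Ss$. Coherence follows from Grauert's direct image theorem, as adapted resolutions exist locally.\qed

\subsection{A closed range property}

The estimate in Lemma \ref{lem:nec} has a second consequence.

\begin{lem}\label{lem:closed}
If $U\subset X$ is Stein, then $\KK_X(U)+\FF^{n,0}(U)$ is closed in $\CC^{n,0}(U)$.
\end{lem}

\begin{proof}
We show that the continuous injection
\[
\KK_X(U)/\KK_X^s(U)\longrightarrow\CC^{n,0}(U)/\FF^{n,0}(U)
\]
of Fr\'echet spaces is a topological embedding. By Theorem \ref{thm:Ks}, $\KK_X/\KK_X^s$ is a coherent subsheaf of $\pi_*(\KK_M/\Ss)$. With Cartan's Theorem B, the space on the left is thus a closed subspace of $\Gamma(\pi^{-1}(U),\KK_M/\Ss)$. So let $h_j\in\KK_X(U)$ and $u_j\in\FF^{n,0}(U)$ satisfy $h_j-u_j\to0$. We must show that $\pi^*h_j\to0$ modulo $\Ss$, locally on $M$.

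Take a polydisc in which $E=\{\zeta_1\cdots\zeta_r=0\}$, now with any $r$ and any levels. Let $a_j$ be the coefficient of $\pi^*h_j$. By Lemma \ref{lem:nec}, the $(m_i-2)$-jet of $a_j$ along $\{\zeta_i=0\}$ tends to zero locally uniformly off the other hyperplanes. By Cauchy's formula it does so on all of $\{\zeta_i=0\}$. Split the Taylor series as $a_j=\zeta^{m-\mathbf1}b_j+c_j$, where $c_j$ contains the monomials not divisible by $\zeta^{m-\mathbf1}$. Then $c_j\to0$.

The second case of Lemma \ref{lem:nec} now shows that $b_j\to0$ on each triple intersection belonging to $T$, off the remaining hyperplanes. By Cauchy's formula again, $b_j\to0$ locally uniformly on $T$. Hence the part of the Taylor series of $b_j$ formed by the monomials outside $\mathcal{J}_T$ tends to zero, as required.
\end{proof}

\section{$L^2$-solution of the $\dq_s$-equation}\label{sec:local}

\subsection{Proof of Theorem \ref{thm:local}(i)}\label{ssec:minmax}

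Let $f$ be a local section of $\CC^{n,q}$, $q>d$. By descending induction, assume that $\FF^{n,q}=\CC^{n,q}$ outside $\Sigma_k$. Let $U$ be a small ball about a point of $S_k$, with $\Sigma_k=\{y=0\}$. For small $a>0$ put
\[
\Omega_a=U\cap\{|y|^a<1/e\},\qquad W_a=a|y|^{a-1},\qquad\chi_a=\chi(|y|^a).
\]
We apply Lemma \ref{lem:tube}(ii) twice, with $\delta=1$. It gives $v_a$ and $u_a$ on $\Omega_a$ such that
\begin{align*}
\dq v_a&=\dq f,&\|W_av_a\|&\lesssim\|\dq f\|_{\Omega_a},\\
\dq u_a&=f-v_a,&\|W_au_a\|&\lesssim\|f-v_a\|_{\Omega_a}.
\end{align*}
Here $v_a=0$ if $\dq f=0$. By \eqref{eq:chi} we have $W_a\geq1$ and $|\dq\chi_a|\lesssim W_a$. In particular both right-hand sides tend to zero as $a\to0$. The form
\begin{equation}\label{eq:fa}
f_a=f-\chi_av_a-\dq(\chi_au_a)
\end{equation}
vanishes near $\Sigma_k$, and $\dq f_a=\dq f-\dq(\chi_av_a)$. It follows that $f_a\in\FF(U)$ and that $f_a\to f$ in the graph norm. Hence $f\in\FF(U)$. The statement on $\HH^q$ follows from the exactness of $\CC^{n,*}$.\qed

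\subsection{Gluing solutions along a singular curve}

Let $0\in\Sigma$ be a point where $\Sigma$ has dimension one. We choose coordinates $z=(w,y)\in\C\times\C^{N-1}$ with $|y|\leq|w|$ on $\Sigma$. If $\Sigma$ is smooth at $0$, we arrange that $\Sigma=\{y=0\}$. Let $g$ be a tuple of generators of the ideal of $\Sigma$, and let $U=\{|w|<\tau,\ |y|<2\tau\}$.

\begin{lem}\label{lem:glue}
There is an integer $\kappa\geq0$, with $\kappa=0$ if $\Sigma$ is smooth at $0$, such that the following holds for all small $\tau$. For every $\dq$-closed $L^2$-form $f$ of degree $(n,2)$ on $U$ there is a solution of $\dq v=f$ such that:
\begin{itemize}
\item[(a)] $\|v\|_U\lesssim\|f\|_U$, and $v\in\FF^{n,1}$ outside $\Sing\Sigma$;
\item[(b)] if $f$ vanishes on $\{\dist(\cdot,\Sigma)<\epsilon\}$ for some $\epsilon>0$, then $w^\kappa v/|g|\in L^2(U)$.
\end{itemize}
If $f/|z|\in L^2(U)$, there is also a square-integrable solution in $\FF^{n,1}(U)$.
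\end{lem}

\begin{proof}
\emph{Step 1: The tubes.} We define Stein open sets $U=\Omega_0\supset\Omega_1\supset\cdots$, weights $W_l$ on $\Omega_l$, and cut-off functions $\chi_l$ for $l\geq1$.

Assume first that $\Sigma$ is singular at $0$. Over $w\neq0$ it is the union of the graphs of finitely many Puiseux series $\phi_i(w)$ of order at least one. Their derivatives are bounded, and $|\phi_i-\phi_j|\sim|w|^{c_{ij}}$ for $i\neq j$. Choose $L\geq1$ and
\[
1=c_0<c_1<\dots<c_L,\qquad c_l-c_{l-1}\leq\tfrac12,\qquad c_L>\max c_{ij},
\]
such that $c_1,\dots,c_L$ are different from all $c_{ij}$. Put $W_0=1/|z|$.

For $1\leq l\leq L$ put $\delta_l=|w|^{c_l}$. We group the points $\phi_i(w)$ into clusters, two of them being in the same cluster if $c_{ij}>c_l$. As $w\to0$, the diameter of each cluster is $o(\delta_l)$, while the distance between different clusters, divided by $\delta_l$, tends to infinity. Let $\Omega_l$ be the union, over $0<|w|<\tau$, of the balls $|y-\psi(w)|<\delta_l$, where $\psi(w)$ runs through the barycenters of the clusters.

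For small $\tau$ these balls are disjoint, so $\varrho_l=|y-\psi(w)|/\delta_l$ is well defined on $\Omega_l$. After a substitution $w=t^\nu$ which makes $\psi$ single-valued, a component of $\Omega_l$ becomes the domain $\{|y-\psi|<|t|^{\nu c_l}\}$ over a punctured disc. Hence $\Omega_l$ is Stein. Since $\psi'$ is bounded and $c_l\geq1$, we have $|\nabla\varrho_l|\lesssim1/\delta_l$. Moreover $|z|\sim|w|$ on $\Omega_1$, and for small $\tau$ we have $\Omega_{l+1}\subset\{\varrho_l<e^{-2}\}$ for $1\leq l<L$. We set
\[
W_l=1/\delta_l,\qquad\chi_l=\chi(\varrho_l)\qquad(1\leq l\leq L),
\]
and $\varrho=\varrho_L$, $\delta=\delta_L$. The clusters for $l=L$ are single points, so $\{\varrho=0\}=(\Sigma\cap U)\setminus\{0\}$.

If $\Sigma$ is smooth at $0$, we simply put $L=0$, $W_0=\delta=1$ and $\varrho=|y|$.

In both cases, for $l>L$ we set $a_l=2^{L-l}$ and
\[
\Omega_l=\Omega_L\cap\{\varrho^{a_l}<1/e\},\qquad W_l=a_l\varrho^{a_l-1}/\delta,\qquad\chi_l=\chi(\varrho^{a_l}).
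\]
Each $\chi_l$ equals $1$ on $\Omega_{l+1}$ and extends smoothly by zero to $U\setminus\Sing\Sigma$. Let $A_l=\Omega_l\setminus\Omega_{l+1}$. With constants independent of $l$, we have
\begin{equation}\label{eq:W}
1\lesssim W_{l-1}\lesssim W_l\ \text{ on }\Omega_l,\qquad|\dq\chi_l|\lesssim W_l,\qquad W_l\lesssim W_{l-1}\ \text{ on }A_l\ \text{ if }l>L .
\end{equation}
For $l>L$ this follows from \eqref{eq:chi} and $W_l/W_{l-1}=\frac12\varrho^{-a_l}$.

\emph{Step 2: Solutions on the tubes.} We solve $\dq u_l=f$ on $\Omega_l$ and put $e_l=\|W_lu_l\|^2_{\Omega_l}$. For $l=0$ we use Theorem \ref{thm:HD}. In the smooth case we take $\varphi=|z|^2$. In the singular case we take $\varphi=\log|z|^2$, whose Levi form equals $|z|^{-2}$ on a hyperplane. For $1\leq l\leq L$ we use Lemma \ref{lem:tube}(i). This gives $e_l\lesssim\|f\|^2$ for $l\leq L$.

For $l>L$, Lemma \ref{lem:tube}(ii) gives $e_l\lesssim\int_{\Omega_l}\varrho^{a_l}|f|^2$. At a point of $X^*$, the sum of the numbers $\varrho^{a_l}$ which are less than $1/e$ is at most $\sum_{j\geq0}e^{-2^j}$. Therefore
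\begin{equation}\label{eq:sum}
\sum_le_l\lesssim\|f\|^2 .
\end{equation}

Next we solve $\dq h_l=u_{l-1}-u_l$ on $\Omega_l$ by Theorem \ref{thm:HD}. For $l\leq L$ we take $\varphi=|z|-2\log W_l$, whose Levi form is at least $1/(4|z|)$. The condition $c_l-c_{l-1}\leq\frac12$ gives $|z|W_l^2\lesssim W_{l-1}^2$, so $\|W_lh_l\|^2\lesssim e_{l-1}+e_l$. For $l>L$ we take $\varphi=|z|^2-2\log W_{l-1}$ and obtain $\|W_{l-1}h_l\|^2\lesssim e_{l-1}+e_l$. By \eqref{eq:W}, in both cases
\begin{equation}\label{eq:h}
\|\dq\chi_l\wedge h_l\|^2\lesssim e_{l-1}+e_l .
\end{equation}

\emph{Step 3: Gluing.} Define
\[
v=u_0-\sum_{l\geq1}\dq(\chi_lh_l).
\]
The sum is locally finite on $U\cap X^*$, so $\dq v=f$. We have $v=u_0$ on $A_0$, and
\[
v=(1-\chi_l)u_{l-1}+\chi_lu_l-\dq\chi_l\wedge h_l\quad\text{on }A_l,\quad l\geq1 .
\]
Thus \eqref{eq:W}, \eqref{eq:sum} and \eqref{eq:h} give $\|v\|\lesssim\|f\|$. Since $\dq\chi_l\wedge\dq\chi_l=0$, the form $h_l$ drops out of $\dq\chi_l\wedge v$. So for $l>L$,
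\[
\|\dq\chi_l\wedge v\|^2\lesssim e_{l-1}+e_l\longrightarrow0 .
\]
Hence $(1-\chi_l)v\to v$ in the graph norm. These forms vanish near $\Sigma\setminus\Sing\Sigma$, which proves (a).

In the situation of (b), $f=0$ on $\Omega_l$ for large $l$. Then $u_l$ and $h_l$ vanish for large $l$, so $v=0$ on some $\Omega_l$. This proves (b) in the smooth case. In the singular case, the boundedness of the $\phi_i'$ gives $\dist(z,\Sigma)\geq\epsilon_l|w|^{c_L}$ on $U\setminus\Omega_l$, for some $\epsilon_l>0$. By {\L}ojasiewicz's inequality, $|g|\gtrsim\dist(\cdot,\Sigma)^\mu$ for some $\mu$. So any $\kappa\geq\mu c_L$ works.

The last assertion is contained in (a) in the smooth case. In the singular case, we repeat the construction with $\log|z|^2$ added to every weight $\varphi$, including those in Lemma \ref{lem:tube}. All estimates then hold with each form divided by $|z|$. The new solution $v'$ lies in $\FF$ outside $0$ and satisfies $v'/|z|\in L^2$. By (F2), $v'\in\FF(U)$.
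\end{proof}

\subsection{Obstructions at a point}

\begin{lem}\label{lem:point}
Let $0\in X$. The stalk $\FF^{n,0}_0$ has finite codimension in the space of germs $u\in\CC^{n,0}_0$ which belong to $\FF$ outside $0$.
\end{lem}

\begin{proof}
Let $\mathfrak m$ be the maximal ideal at $0$. Let $V$ be a finite-dimensional space of such germs with $\dim V>\dim\KK_{X,0}/\mathfrak m^2\KK_{X,0}$. It suffices to find a nonzero element of $V\cap\FF_0$. We represent $V$ on a small ball $B$ and give it the graph norm.

For $u\in V$, solve $\dq v=\dq u$ on $B$ with the weight $\varphi=2\log(|z|^2+\epsilon^2)$. Its Levi form is at least $2\epsilon^2(|z|^2+\epsilon^2)^{-2}$. If $u$ has norm one, we get
\[
\int_B|v|^2(|z|^2+\epsilon^2)^{-2}\lesssim\epsilon^{-2},\quad\text{hence}\quad\|v\|_{B_{2\epsilon}}\lesssim\epsilon,\quad\|v\|_B\lesssim\epsilon^{-1}.
\]
The form $h=u-v\in\KK_X(B)$ depends linearly on $u$. So for each $\epsilon$ there is a unit vector $u=u_\epsilon\in V$ for which $h$ is a section of $\mathfrak m^2\KK_X$. By Theorem B and the open mapping theorem, $h=\sum_{|\alpha|=2}z^\alpha h_\alpha$ with $\|h_\alpha\|\lesssim\|h\|_B$ on a fixed smaller ball. Thus $\|h\|_{B_{2\epsilon}}\lesssim\epsilon^2\|h\|_B\lesssim\epsilon$, and so $\|u_\epsilon\|_{B_{2\epsilon}}\lesssim\epsilon$.

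Consequently the forms $\theta(|z|/\epsilon)u_\epsilon\in\FF(B)$ are bounded in the graph norm. Along a sequence $\epsilon\to0$ they converge in $L^2$ to a unit vector of $V$. It lies in $\FF(B)$ by (F1).
\end{proof}

\subsection{Proof of Theorem \ref{thm:local}(ii)}

By part (i), it remains to consider $\HH^1$, and $\HH^2$ at points where $\Sigma$ has dimension one. Let $0$ be such a point. We keep the notation of Lemma \ref{lem:glue}.

\smallskip
\emph{Step 1: $w^\kappa\HH^1_0=0$.} Let $f$ be a $\dq$-closed section of $\FF^{n,1}$ near $\overline U$. Choose forms $f_j$ which vanish near $\Sigma\cap\overline U$ and converge to $f$ in the graph norm on $U$. Let $v_j$ be the solution of $\dq v_j=\dq f_j$ from Lemma \ref{lem:glue}. Then $v_j\to0$. So the forms $f_j'=w^\kappa(f_j-v_j)$ are $\dq$-closed, converge to $w^\kappa f$ in $L^2$, and satisfy $f_j'/|g|\in L^2$.

Theorem \ref{thm:HD} with $\varphi=|z|^2+\log|g|^2$ gives a solution of $\dq u_j=f_j'$ with $u_j/|g|\in L^2$. By (F2), $u_j\in\FF^{n,0}(U)$. Let $G$ be the bounded solution operator for the weight $|z|^2$. Then $Gf_j'\in u_j+\KK_X(U)$, and $Gf_j'\to G(w^\kappa f)$ in the graph norm. Lemma \ref{lem:closed} shows that $G(w^\kappa f)\in\KK_X(U)+\FF^{n,0}(U)$. Hence $w^\kappa f\in\dq\FF^{n,0}(U)$.

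In particular, $\HH^1$ vanishes at the smooth points of the curve. The same argument applies at an isolated point of $\Sigma$, with the forms \eqref{eq:fa} in place of the $f_j'$. At smooth points of the curve, $\HH^2$ vanishes by Lemma \ref{lem:glue}(a). From now on let $0\in\Sing\Sigma$.

\smallskip
\emph{Step 2: $\dim\HH^1_0<\infty$.} Let $\mathcal Z$ be the space of germs at $0$ of $\dq$-closed $L^2$-forms of degree $(n,1)$ which belong to $\FF$ outside $0$. We prove the stronger statement
\begin{equation}\label{eq:Z}
\dim\mathcal Z/\dq\FF^{n,0}_0<\infty .
\end{equation}
Let $\mathcal P=\{u\in\CC^{n,0}_0:\dq u\in\mathcal Z\}$. The quotient in \eqref{eq:Z} is isomorphic to $\mathcal P/(\KK_{X,0}+\FF^{n,0}_0)$. By (F2), $w\mathcal Z\subset\FF^{n,1}_0$. Step 1 therefore gives
\[
w^{\kappa+1}\mathcal P\subset\KK_{X,0}+\FF^{n,0}_0 .
\]

The sheaf $\mathcal Q=\KK_X/\KK_X^s$ is coherent and supported in $\Sigma$. Since $\HH^1=0$ on a punctured neighborhood of $0$, each $u\in\mathcal P$ lies there locally in $\KK_X+\FF^{n,0}$. So it defines a section $\beta(u)$ of $\mathcal Q$ on a punctured neighborhood. Let $Q$ be the image of $\mathcal Q_0$ in the space of germs of such sections. We obtain a linear map
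\[
\beta:\ \mathcal P/(\KK_{X,0}+\FF^{n,0}_0)\longrightarrow w^{-\kappa-1}Q/Q .
\]
The target is isomorphic to a quotient of $\mathcal Q_0/w^{\kappa+1}\mathcal Q_0$. It is finite-dimensional because $\Sigma\cap\{w=0\}=\{0\}$. A class in the kernel has a representative which lies in $\FF$ outside $0$. So the kernel is finite-dimensional by Lemma \ref{lem:point}, and \eqref{eq:Z} follows.

\smallskip
\emph{Step 3: $\HH^2_0=0$.} Let $f$ be a $\dq$-closed $L^2$-form of degree $(n,2)$ on $U$. As in the proof of Lemma \ref{lem:glue}, $f=\dq u_0$ with $u_0/|z|\in L^2$. The forms $f_\epsilon=\dq(\theta(|z|/\epsilon)u_0)$ vanish near $0$ and converge to $f$ in $L^2$. Lemma \ref{lem:glue} gives two solutions of $\dq v=f_\epsilon$. The first, $v_\epsilon$, is bounded in $L^2$ independently of $\epsilon$. The second, $v_\epsilon'$, lies in the Hilbert space $H$ of forms in $\FF^{n,1}(U)$ with finite graph norm.

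Their difference belongs to the space $\mathcal Z(U)$ of $\dq$-closed $L^2$-forms of degree $(n,1)$ on $U$ which lie in $\FF$ outside $0$. By \eqref{eq:Z}, $\mathcal Z(U)\cap H$ has a finite-dimensional complement $V$ in $\mathcal Z(U)$. Thus $v_\epsilon\in H+V$, and this space is complete in the graph norm. A weak limit $v\in H+V$ of the $v_\epsilon$ satisfies $\dq v=f$. As $\dq V=0$, we conclude that $f\in\dq H$.\qed

\section{$L^2$-Dolbeault cohomology of compact spaces}\label{sec:global}

\subsection{Proof of Theorem \ref{thm:global}}

(i) By \eqref{eq:known}, $\dq_{max}$ on $(n,0)$-forms has closed range and finite-dimensional kernel. Its closed restriction $\dq_{min}$ inherits these properties. So $H^{0,n}_{max}(X^*)$ is dual to $H^{n,0}_{min}(X^*)=H^0(X,\KK_X^s)=H^0(M,\Ss)$.

By Theorem \ref{thm:local}(i), $\dq_{min}=\dq_{max}$ on $(n,j)$-forms for $j>d$. Taking adjoints, the two operators agree on $(0,q)$-forms for $q\leq n-d-2$. In this range $H^{0,q}_{max}=H^{0,q}_{min}$, and \eqref{eq:known} applies.

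(ii) As the sheaves $\FF^{n,q}$ are fine, there is a spectral sequence
\[
E_2^{p,q}=H^p(X,\HH^q)\ \Longrightarrow\ H^{n,p+q}_{min}(X^*).
\]
By Theorems \ref{thm:Ks} and \ref{thm:local}(ii), the only terms which can be nonzero are $E_2^{p,0}=H^p(X,\pi_*\Ss)$ and $E_2^{0,1}=\Gamma(X,\HH^1)$. They are finite-dimensional, and the last one vanishes if $\Sigma$ is smooth. This gives the isomorphisms and the exact sequence. It also shows that all $H^{n,q}_{min}(X^*)$ are finite-dimensional, so that $\dq_{min}$ has closed range on $(n,q)$-forms for all $q$. The remaining statements follow by duality (Section \ref{ssec:operators}).\qed

\subsection{Proof of Theorem \ref{thm:surface}}

Here $T=\emptyset$, so the formula for $H^{0,2}_{max}$ follows from Theorem \ref{thm:global}(i) and Serre duality on $M$. At a general point of $E_i$, the forms $\pi^*dy_j$ vanish to order at least $m_i-1$ along $E_i$, and there is at most one coordinate $w$. Hence $D\leq\widehat D$.

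Fix a metric $\sigma$ on $M$ and canonical sections $s_D$, $s_{\widehat D}$ of the two divisors. Let $\lambda_1\leq\lambda_2\lesssim1$ be the singular values of $d\pi$. Then, for $1$-forms $\eta$,
\begin{equation}\label{eq:sv}
\lambda_1\lambda_2\sim|s_{\widehat D}|,\qquad dV_\gamma\sim|s_{\widehat D}|^2dV_\sigma,\qquad|\eta|_\sigma\lesssim|\eta|_\gamma\leq\lambda_1^{-1}|\eta|_\sigma .
\end{equation}
So the $L^2$-functions on $X^*$ are exactly the $L^2$-sections of $\OO(\widehat D)$. An $L^2$-form of degree $(0,1)$ on $X^*$ is an $L^2$-form on $M$ with values in $\OO(\widehat D)$. The $\dq$-equation between $L^2$-forms extends across $E$ \cite[Lemme 6.9]{De}. This gives the formula for $H^{0,0}_{max}$ and an injection
\[
j:H^{0,1}_{max}(X^*)\longrightarrow H^1(M,\OO(\widehat D))
\]
(compare \cite{OV1}). It remains to show that $\im j$ equals the image $I$ of $H^1(M,\OO(D))$.

\emph{$\im j\subset I$.} By Serre duality, $I$ is the annihilator of the kernel of
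\[
H^1(M,\KK_M\otimes\OO(-\widehat D))\longrightarrow H^1(M,\KK_M\otimes\OO(-D)).
\]
A smooth representative $\alpha$ of a class in this kernel is of the form $\alpha=\dq\beta$, with $\beta$ a smooth section of $\KK_M\otimes\OO(-D)$. By \eqref{eq:sv}, the $(2,1)$-form $\alpha$ satisfies $|\alpha|_\gamma^2dV_\gamma\lesssim|s_{\widehat D}|^2\lambda_1^{-2}dV_\sigma\lesssim dV_\sigma$. Thus $\beta\in\CC^{2,0}(X)$, and $\beta\in\Dom\dq_{min}$ by Lemma \ref{lem:suff}. Consequently $\int f\wedge\alpha=0$ for all $(0,1)$-forms $f\in\ker\dq_{max}$.

\emph{$I\subset\im j$.} Let $\alpha$ be a smooth $\dq$-closed $(0,1)$-form with values in $\OO(D)$. Let $A$ be the union of the components of level one. The map $\pi|_A$ is finite. For $x\in\pi(A)$, we can therefore write $\alpha=\dq\beta_x$ on a Stein neighborhood $V_x$ of $A\cap\pi^{-1}(x)$.

Choose finitely many smooth functions $\psi_x$ on $X$, with sum $1$ near $\pi(A)$, such that $A\cap\pi^{-1}(\supp\psi_x)\subset V_x$. Choose $\eta_x\in C^\infty_{cpt}(V_x)$ equal to $1$ near this compact set, and put
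\[
\alpha'=\alpha-\dq\sum\eta_x(\pi^*\psi_x)\beta_x .
\]
Near $A$ we have $\alpha'=-\sum\beta_x\,\pi^*\dq\psi_x$. So $|\alpha'|_\gamma\lesssim|s_D|^{-1}$ there, which is square-integrable for $dV_\gamma$ because $D\leq\widehat D$. Near a point of $E\setminus A$, the components of $\pi$ are divisible by $\zeta^m$, so $\lambda_2\lesssim|s_D|$. There \eqref{eq:sv} gives $|\alpha'|^2_\gamma dV_\gamma\lesssim\lambda_2^2|s_D|^{-2}dV_\sigma\lesssim dV_\sigma$. Hence $\alpha'$ is square-integrable on $X^*$, and $j[\alpha']$ is the image of $[\alpha]$.\qed

\section{Two examples}\label{sec:examples}

\subsection{The factor $\mathcal J_T$ cannot be omitted}\label{ssec:ex1}

Let $X\subset\C\PP^4$ be the quintic with affine equation
\[
x_1x_2x_3+F_4(x_1,\dots,x_4)+F_5(x_1,\dots,x_4)=0,
\]
where $F_4$ and $F_5$ are general forms of degrees $4$ and $5$. By Bertini's theorem, the origin is the only singularity. The Poincar\'e residue $\omega$ trivializes the dualizing sheaf of $X$.

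In the charts $x=tz$ of the blow-up of the origin, where one of the $z_i$ equals $1$, the strict transform is
\[
z_1z_2z_3+tF_4(z)+t^2F_5(z)=0 .
\]
By adjunction, $\omega$ generates its dualizing sheaf. The divisor $\{t=0\}$ consists of three reduced planes, which meet at $p=[0:0:0:1]$. The strict transform is singular only at the twelve zeros of $F_4$ on the three double lines. These points are different from $p$, and each is a node $\xi_1\xi_2+t\xi_3=0$ in suitable coordinates.

Blowing up the nodes gives a resolution $M$ on which the divisor of $t$ is still reduced and has simple normal crossings. So $M$ is adapted, and $D=Z-|Z|=0$. As nodes are canonical, $H^0(M,\KK_M)=\C\omega$. But $p\in T$ and $\omega(p)\neq0$. By Theorems \ref{thm:Ks} and \ref{thm:global},
\[
\KK_X^s\neq\pi_*\big(\KK_M\otimes\OO(|Z|-Z)\big),\qquad H^{0,3}_{max}(X^*)=0,
\]
whereas $H^3(M,\OO(Z-|Z|))\cong\C$.

\subsection{Proof of Theorem \ref{thm:local}(iii)}

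Let $A,B,C$ be general forms of degrees $6,4,4$ on $\C^4$, and let
\[
X=\{A^2+B^3+C^3=0\}\subset\C^4 .
\]
The complete intersection $\Gamma=\{A=B=C=0\}\subset\C\PP^3$ consists of $96$ reduced points. By Bertini's theorem, $\Sigma$ is the cone over $\Gamma$. In particular the hypersurface $X$ is normal. Its Poincar\'e residue $\omega$ is homogeneous of degree $4-12=-8$.

Along $\Sigma\setminus\{0\}$, $X$ is locally the product of a disc and the surface singularity $D_4$. The minimal resolution of $D_4$ gives an adapted resolution of this product. On it, $\omega$ is holomorphic without zeros, and the central component has $m_i=2$. So near such a point $\omega$ is square-integrable, and by Theorem \ref{thm:Ks},
\begin{equation}\label{eq:D4}
P\omega\in\KK_X^s\quad\Longrightarrow\quad P|_\Sigma=0
\end{equation}
for holomorphic functions $P$. For the $D_4$-surface itself this is known, see \cite{P,R5}.

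Fix $p\in\Gamma$ and a linear form $\ell$ with $\ell(p)\neq0$. Let $\eta$ be a smooth function on $\C\PP^3$ which equals $1$ near $p$ and $0$ near $\Gamma\setminus\{p\}$. The form $u=\eta\,\ell^{10}\omega$ is homogeneous of degree $2$. With $f=\dq u$, scaling gives
\[
\|u\|_{B_\epsilon}\lesssim\epsilon^2,\qquad\|f\|_{B_\epsilon}\lesssim\epsilon .
\]
The forms $\theta(|z|/\epsilon)f$ vanish near $\Sigma$ and are bounded in the graph norm on the unit ball. By (F1), $f$ is a $\dq$-closed germ in $\FF^{3,1}_0$.

Suppose that $f=\dq v$ with $v\in\FF^{3,0}_0$. By normality, $u-v=P\omega$ for a holomorphic germ $P$ on $\C^4$. By \eqref{eq:D4}, $P=\ell^{10}$ on the line over $p$, and $P=0$ on the other $95$ lines. So the homogeneous part of degree $10$ of $P$ vanishes at all points of $\Gamma$ except $p$. This contradicts the Cayley--Bacharach theorem \cite{EGH}, by which a form of degree $6+4+4-4=10$ that vanishes at all but one point of $\Gamma$ vanishes on $\Gamma$. Hence $\HH^1_0\neq0$.\qed

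\section{Appendix A -- Existence of adapted resolutions}

We work near a compact subset of $X$ and use desingularization and principalization of ideals \cite{Hi,BM}. Start with $\Sigma_d=\Sigma$ and a resolution on which the ideal of $\Sigma$ is invertible and $E$ has simple normal crossings. We may assume that the ideal of maximal minors of $d\pi$ is invertible, too. This property persists under further blow-ups with smooth centers.

Suppose that $\Sigma_k$, of dimension at most $k$, has been defined and that its ideal is invertible on $M$. For each intersection $Y$ of components of $Z_k$, let $Y'\subset Y$ be the analytic set where $\pi|_Y$ has rank less than $k$. By Remmert's theorem, $\pi(Y')$ is analytic of dimension less than $k$. Let $\Sigma_{k-1}$ be the union of these images, of $\Sing\Sigma_k$, and of the components of $\Sigma_k$ of dimension less than $k$. Then conditions (a)--(c) of Definition \ref{defn:adapted} hold for $k$.

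Now make the ideal of $\Sigma_{k-1}$ invertible by blow-ups whose centers lie over $\Sigma_{k-1}$ and have normal crossings with $E$. Invertible ideals stay invertible, and nothing changes over $X\setminus\Sigma_{k-1}$. So (a)--(c) remain valid for all indices $\geq k$. The process ends with $\Sigma_{-1}=\emptyset$.

\end{document}
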